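\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\title{A Short Proof That the Logarithmic Forest\\ Distances Are Graph-Geodetic Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Chebotarev's theorem that the logarithmic forest distances on a connected weighted multigraph are metrics whose triangle inequality is tight exactly when the middle vertex separates the other two. The proof consists in substituting one vector, a sign vector minus an indicator, into the bilinear form of $I+L$, where $L$ is the Laplacian matrix. This yields the inequality and both directions of the equality criterion together. It uses no forests, walk expansions, determinants, induction, or results on M-matrices. The shortest-path, weighted shortest-path, and resistance limits are also derived directly.
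\end{abstract}

\section{Introduction}
\label{s_intro}

Two standard ways to measure how far apart the vertices of a graph lie are the shortest path distance and the resistance distance~\cite{KR}. Chebotarev~\cite{CheDist} joined them by the \emph{logarithmic forest distances}, which are built from the logarithms of the entries of $Q=(q_{ij})=(I+L)^{-1}$. His main result \cite[Theorems~1 and~2]{CheDist} says that these functions are metrics and are \emph{graph-geodetic}: the triangle inequality for $i,j,k$ is an equality precisely when no path from $i$ to $k$ avoids~$j$. The substance of this result is the positivity of $Q$, the \emph{transition inequality} $q_{ij}q_{jk}\le q_{ik}q_{jj}$, and the description of its equality case.

In~\cite{CheDist}, these facts are taken from the matrix forest theorem and from the companion paper~\cite{CheBottle}. There, $Q$ is expanded into a convergent series that counts the walks in an auxiliary digraph with loops, and the walks are cut at their first visit to~$j$; see also~\cite{CheWalk}. The same first-passage idea underlies the Green metric of a random walk~\cite{BB}.

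The transition inequality is also known for inverse M-matrices, as the path product inequality~\cite{Wil,JS}; for its equality case, see~\cite{MNST}. From that point of view, $q_{ik}-q_{ij}q_{jk}/q_{jj}$ is an entry of a Schur complement, hence of the inverse of a principal submatrix of $I+L$. One then needs the theorem on the sign pattern of such an inverse, which is usually proved by a series expansion again or by a minimum principle (cf.\ \cite[Section~5.4]{KPP}).

In this paper, we find the sign of the same difference from a single identity, whose left side is at most zero and whose right side is a finite sum of nonnegative terms. Multiplying an equation by the sign of its solution is the idea of Kato's inequality~\cite{Kato}, whose graph versions appear in~\cite{DM,MW}. The step that we have not seen elsewhere is to subtract the indicator of a connected component from this sign. After the subtraction, the identity determines the sign of every entry of the solution, so the equality case needs no argument of its own. The theorems are Chebotarev's, and our contribution is the proof. None of the results cited above is used in it.

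\smallskip
Our notation is as follows. Throughout, $G$ is a connected loopless multigraph with vertex set $V=\{1,\ldots,n\}$, $n>1$, finite edge set $E$, and edge weights $w_e>0$. We write $e=xy$ if $e$ has ends $x$ and~$y$; parallel edges are counted separately. A single vertex is regarded as a path. For $Z\subset V$, the multigraph $G-Z$ is obtained by deleting the vertices of $Z$ with their edges. The indicator column of $A\subseteq V$ is $\one_A$, and $\one_k=\one_{\{k\}}$. A prime denotes transposition. The function $\sgn$, with $\sgn0=0$, acts on vectors entrywise.

The Laplacian matrix of $G$ is $L=\sum_{e=xy}w_e(\one_x-\one_y)(\one_x-\one_y)'$, each edge being taken once. Thus, for all $u,v\in\R^n$,
\begin{equation}
\label{e_form}
v'(I+L)u=\sum_{x\in V}v_xu_x+\sum_{e=xy}w_e(v_x-v_y)(u_x-u_y).
\end{equation}
Taking $v=u$ shows that the symmetric matrix $I+L$ is positive definite, so it has a symmetric inverse.

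\smallskip
Sections~\ref{s_metric} and~\ref{s_geod} prove the main result. Sections~\ref{s_lim} and~\ref{s_weighted}, on which that proof does not depend, recover the limiting cases found in~\cite{CheDist}.

\section{The logarithmic forest distances are metrics}
\label{s_metric}

We recall the construction of~\cite{CheDist}. Given $\al>0$, let $G_\al$ have the vertices and edges of $G$ and arbitrary positive weights $w_e(\al)$. Let $L_\al$ be its Laplacian matrix and $Q_\al=(q_{ij})=(I+L_\al)^{-1}$. Given a scaling factor $\gamma>0$, put
\begin{equation}
\label{e_d}
d_\al(i,j)=\theta\bigl(\tfrac12\ln q_{ii}+\tfrac12\ln q_{jj}-\ln q_{ij}\bigr),
\qquad
\theta=\begin{cases}\gamma\,(\al-1)/\ln\al,&\al\ne1,\\ \gamma,&\al=1.\end{cases}
\end{equation}
Note that $\theta>0$.

\begin{thm}[{\cite[Theorem~1]{CheDist}}]
\label{t_metric}
Let $G$ be a connected multigraph. Whatever $\al,\gamma>0$ and the positive weights of $G_\al$ are, $d_\al$ is well defined and is a metric on~$V$.
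\end{thm}

We first determine the signs of the solutions of certain linear systems. The statement below is the classical sign pattern of an inverse M-matrix, specialized to our setting; its proof is the core of the paper.

\begin{prop}
\label{p_sign}
Let $Z\subset V$ and $k\in V\setminus Z$, and let $A$ be the vertex set of the component of $G-Z$ that contains~$k$. If $u\in\R^n$ vanishes on $Z$ and $(I+L)u$ agrees with $\one_k$ outside $Z$, then $\sgn u=\one_A$.
\end{prop}

\begin{proof}
Substitute
\[
v=\sgn u-\one_A
\]
in~\eqref{e_form}. As $v$ vanishes on $Z$, the left side equals $v_k=\sgn u_k-1\le0$. Every term on the right side is nonnegative:
\begin{itemize}
\item[(a)] a vertex $x$ gives $v_xu_x$, which is $|u_x|-u_x$ if $x\in A$ and $|u_x|$ otherwise;
\item[(b)] an edge $e=xy$ with $y\in Z$ gives $w_ev_xu_x$, a positive multiple of a term~(a);
\item[(c)] an edge $e=xy$ of $G-Z$ has both ends in $A$ or neither, so it gives\\ $w_e(\sgn u_x-\sgn u_y)(u_x-u_y)$, which is positive unless the two signs agree.
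\end{itemize}
Hence the left side and all these terms are zero. So $\sgn u_k=1$; by~(c), $\sgn u$ is constant on the component $A$; and by~(a), $u=0$ outside~$A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_metric}]
We apply Proposition~\ref{p_sign} to $G_\al$, whose paths are those of~$G$. With $Z=\varnothing$ and $u=Q_\al\one_k$, it gives $q_{ik}>0$ for all $i$ and~$k$. Thus $d_\al$ is well defined. It is symmetric, and $d_\al(i,i)=0$.

For $j\ne k$, the proposition applies with $Z=\{j\}$ and $u=Q_\al\bigl(\one_k-\frac{q_{jk}}{q_{jj}}\one_j\bigr)$, since $u_i=q_{ik}-q_{ij}q_{jk}/q_{jj}$ vanishes at $i=j$. By~\eqref{e_d},
\[
d_\al(i,j)+d_\al(j,k)-d_\al(i,k)=\theta\Bigl(\ln q_{ik}-\ln\frac{q_{ij}q_{jk}}{q_{jj}}\Bigr),
\]
which has the sign of~$u_i$. Therefore
\begin{equation}
\label{e_sign}
\sgn\bigl(d_\al(i,j)+d_\al(j,k)-d_\al(i,k)\bigr)=
\begin{cases}
1&\text{if some $i$--$k$ path avoids $j$,}\\
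0&\text{otherwise.}
\end{cases}
\end{equation}
This also holds for $j=k$, when both sides are zero. The triangle inequality follows, and the case $k=i\ne j$ gives $2d_\al(i,j)>0$.
\end{proof}

The metrics $d_\al$ are called the \emph{logarithmic forest distances} on~$G$.

\section{The graph-geodetic property}
\label{s_geod}

\begin{defin}[\cite{CheDist}]
A metric $d$ on $V$ is \emph{graph-geodetic} if the triples $(i,j,k)$ satisfying $d(i,j)+d(j,k)=d(i,k)$ are exactly those for which $j$ lies on all paths of $G$ between $i$ and~$k$.
\end{defin}

\begin{thm}[{\cite[Theorem~2]{CheDist}}]
\label{t_geod}
All logarithmic forest distances on a connected multigraph are graph-geodetic.
\end{thm}

\begin{proof}
This is contained in~\eqref{e_sign}.
\end{proof}

\section{The shortest-path and resistance distances as limits}
\label{s_lim}

Now let $\al$ vary, with $\gamma$ allowed to depend on it. For positive edge lengths $\lambda=(\lambda_e)$, let $d^\lambda(i,j)$ be the least total length of a path from $i$ to~$j$. Unit lengths give the shortest path distance~$d^s$. The resistance distance is $d^r(i,j)=\ell^+_{ii}+\ell^+_{jj}-2\ell^+_{ij}$, where $L^+=(\ell^+_{ij})$ is the Moore--Penrose inverse of~$L$. The next two propositions cover all the families in Propositions~2--5 of~\cite{CheDist}.

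\begin{prop}
\label{p_zero}
Suppose that, as $\al\to0^+$, we have $\theta\to0$ and $-\theta\ln w_e(\al)\to\lambda_e\in(0,\infty)$ for every edge~$e$. Then $d_\al(i,j)\to d^\lambda(i,j)$ for all $i,j\in V$.
\end{prop}

\begin{proof}
The hypotheses force $w_e(\al)\to0$, so $Q_\al\to I$. Fix $j$ and put $t_x=-\theta\ln q_{xj}$. Then $t_j=o(1)$ and $d_\al(i,j)=t_i+o(1)$. For $x\ne j$, the $(x,j)$ entry of $(I+L_\al)Q_\al=I$ reads
\[
(1+o(1))\,q_{xj}=\sum_{e=xy}w_e(\al)\,q_{yj},
\]
where $e$ runs over the edges at~$x$. The terms are positive, so the sum lies between its largest term and $|E|$ times that term. Applying $-\theta\ln(\cdot)$, we obtain Bellman's shortest path equation up to a small error:
\begin{equation}
\label{e_bellman}
t_x=\min_{e=xy}(\lambda_e+t_y)+o(1),\qquad x\ne j.
\end{equation}
Summing the resulting inequalities $t_x-t_y\le\lambda_e+o(1)$ along a $\lambda$-shortest path from $i$ to $j$ gives $t_i\le d^\lambda(i,j)+o(1)$.

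Conversely, start at $i$ and leave each vertex $x\ne j$ by an edge attaining the minimum in~\eqref{e_bellman}. For small $\al$, the errors are less than $\min_e\lambda_e$ in absolute value, so $t$ strictly decreases at each step. Hence we reach $j$ within $n-1$ steps. Summing~\eqref{e_bellman} along this path gives $t_i\ge d^\lambda(i,j)+o(1)$.
\end{proof}

\begin{prop}
\label{p_inf}
Suppose that, as $\al\to\infty$, we have $\theta/\al\to2/n$ and $w_e(\al)/\al\to w_e$ for every edge~$e$. Then $d_\al(i,j)\to d^r(i,j)$ for all $i,j\in V$.
\end{prop}

\begin{proof}
Let $\bar J=\frac1n\one_V\one_V'$. Since $G$ is connected, $\bar J$ is the orthogonal projection onto the kernel of~$L$. Hence $L+\bar J$ is invertible and $L^+=(L+\bar J)^{-1}(I-\bar J)$. From $(I+L_\al)\bar J=\bar J=\bar JQ_\al$ we get
\[
\bigl(\al^{-1}(I+L_\al)+\bar J\bigr)\cdot\al(Q_\al-\bar J)=I-\bar J.
\]
The first factor tends to $L+\bar J$, so $\al(Q_\al-\bar J)\to L^+$. Thus $nq_{xy}=1+n\ell^+_{xy}/\al+o(1/\al)$, and $\theta\ln(nq_{xy})\to2\ell^+_{xy}$. It remains to note that \eqref{e_d} is unchanged when every $q_{xy}$ is multiplied by~$n$.
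\end{proof}

\begin{corol}[{\cite[Propositions~2 and~3]{CheDist}}]
If $w_e(\al)=\al w_e$ and $\gamma=\ln(\exp(1)+\al^{2/n})$, then $d_\al\to d^s$ as $\al\to0^+$ and $d_\al\to d^r$ as $\al\to\infty$.
\end{corol}

\begin{proof}
As $\al\to0^+$, we have $\theta\sim-1/\ln\al$, so Proposition~\ref{p_zero} applies with $\lambda_e=1$. As $\al\to\infty$, we have $\theta\sim2\al/n$, so Proposition~\ref{p_inf} applies.
\end{proof}

\section{The weighted shortest path distance as a limit}
\label{s_weighted}

Let $r_e=1/w_e$. The weighted shortest path distance $d^{ws}$ is $d^\lambda$ with $\lambda_e=r_e$.

\begin{corol}[{\cite[Proposition~4]{CheDist}}]
If $w_e(\al)=\al^{r_e}$ and $\gamma\to1$ as $\al\to0^+$, then $d_\al\to d^{ws}$ as $\al\to0^+$.
\end{corol}

\begin{proof}
Here $\theta\sim-1/\ln\al$ and $-\theta\ln w_e(\al)\to r_e$. Apply Proposition~\ref{p_zero}.
\end{proof}

As $\gamma$ is an arbitrary positive factor, a family can also be specified by prescribing~$\theta>0$.

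\begin{corol}[{\cite[Proposition~5]{CheDist}}]
Let $w_e(\al)=(\al/r_e)\exp(-r_e/\al)$, and let $\theta/\al$ tend to $1$ as $\al\to0^+$ and to $2/n$ as $\al\to\infty$. Then $d_\al\to d^{ws}$ as $\al\to0^+$ and $d_\al\to d^r$ as $\al\to\infty$.
\end{corol}

\begin{proof}
As $\al\to0^+$, we have $\theta\to0$ and $-\theta\ln w_e(\al)=(\theta/\al)\bigl(r_e-\al\ln(\al/r_e)\bigr)\to r_e$. As $\al\to\infty$, we have $w_e(\al)/\al\to w_e$. Apply Propositions~\ref{p_zero} and~\ref{p_inf}.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{t_metric} and~\ref{t_geod} are both read off from~\eqref{e_sign}, which rests only on the identity~\eqref{e_form} and the monotonicity of $\sgn$ and~$\ln$. Three remarks place this argument among the others.

\subsubsection*{On the comparison with earlier proofs}
The walk proof of~\cite{CheBottle} can be freed of forests and loops. Even then, one must show that a matrix series converges to the inverse, interpret its terms as weights of walks, and factor infinite sums through the first-passage bijection. A proof by the minimum principle is finite, but it reaches Proposition~\ref{p_sign} in three stages: an extremal vertex gives $u\ge0$, the propagation of zeros gives $u>0$ on $A$, and uniqueness gives $u=0$ off~$A$. In our proof, the inequality $u\ge0$ is not a preliminary step. The whole sign pattern comes from the vanishing of one finite sum.

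\subsubsection*{On directed graphs}
The identity~\eqref{e_form} uses the symmetry of $L$, which always holds in the setting of~\cite{CheDist}. The walk proof also covers digraphs~\cite{CheBottle}, and we make no claim about that extension.

\subsubsection*{On the resistance distance}
Strict inequalities need not survive a limit, so Proposition~\ref{p_inf} does not by itself give the well-known fact that $d^r$ is graph-geodetic. The same substitution does. For $j\ne k$, the vector $u$ with entries $u_i=\frac12(d^r(i,j)+d^r(j,k)-d^r(i,k))$ differs from $L^+(\one_k-\one_j)$ by a constant vector, so $Lu=\one_k-\one_j$; also $u_j=0$. Repeat the proof of Proposition~\ref{p_sign} with $Z=\{j\}$ and with $L$ in place of $I+L$. The vertex terms are absent, but we still find that $u_k>0$ and that $\sgn u$ is constant on each component of $G-Z$. Each component other than $A$ contains a neighbor $x$ of $j$, and the corresponding term~(b) gives $|u_x|=0$. Hence $\sgn u=\one_A$, which is~\eqref{e_sign} for~$d^r$.

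\end{document}
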